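# A short proof of the global heat kernel theorem for homogeneous Hörmander operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biagi and Bonfiglioli constructed a global heat kernel for a homogeneous Hörmander sum of squares by integrating the heat kernel of a Carnot group over the lifting variables, and proved ten properties of it. We give a short proof of their full theorem. Their integral is rewritten as an integral over a subgroup, as in the method of images, which makes symmetry, the heat equation and the reproduction formula immediate. One scaling estimate supplies convergence, smoothness and decay. No Gaussian bounds and no saturation theorem are used.

## 1. Introduction

### 1.1 Setting

Let $X_1,\dots,X_m$ be linearly independent smooth vector fields on $\mathbb R^n$ satisfying:

* **(H1)** $X_j(f\circ\delta_\lambda)=\lambda\,(X_jf)\circ\delta_\lambda$ for $\lambda>0$, where $\delta_\lambda x=(\lambda^{\sigma_1}x_1,\dots,\lambda^{\sigma_n}x_n)$ and $1=\sigma_1\le\dots\le\sigma_n$.
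* **(H2)** The Lie algebra $\mathfrak g$ generated by the $X_j$ spans $\mathbb R^n$ at the origin.

Put
$$L=\sum_j X_j^2,\qquad \mathcal H=L-\partial_t,\qquad q=\sum_{i=1}^n\sigma_i,\qquad \dim\mathfrak g=n+p .$$
The divergence of $X_j$ is smooth and homogeneous of degree $-1$, hence zero. So $L$ is formally self-adjoint and $\mathcal H^*=L+\partial_t$.

The theorem is stated in terms of two classical objects.

**(A) The lifted group** ([F2], [BB1]). There is a homogeneous Carnot group $G=\mathbb R^n_x\times\mathbb R^p_\xi$, with identity $0$ and dilations $D_\lambda(x,\xi)=(\delta_\lambda x,\delta^*_\lambda\xi)$, whose first layer has a basis of left-invariant fields $Z_1,\dots,Z_m$ satisfying
$$Z_j(f\circ\pi)=(X_jf)\circ\pi,\qquad \pi(x,\xi)=x. \tag{1}$$
The dilations are diagonal, with positive integer weights. Let $q^*$ be the sum of the weights of $\delta^*_\lambda$, and let $Q=q+q^*$. The Appendix recalls the construction of $G$.

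We use three standard facts about Carnot groups [FS, Chapter 1]: Lebesgue measure is a Haar measure, $\exp$ is onto, and every element is a finite product of exponentials of first-layer vectors.

**(B) Folland's kernel** ([F1, §3], [FS, Chapter 1, §G]). The heat kernel $\gamma:\mathbb R\times G\to[0,\infty)$ of $L_G=\sum_j Z_j^2$ vanishes for $t\le0$. Away from $(0,0)$ it is smooth and satisfies $\partial_t\gamma=L_G\gamma$. Moreover,
$$\gamma(t,g^{-1})=\gamma(t,g),\qquad \gamma(\lambda^2t,D_\lambda g)=\lambda^{-Q}\gamma(t,g), \tag{2}$$
and for $s,t>0$,
$$\int_G\gamma(t,g)\,dg=1,\qquad \int_G\gamma(s,a^{-1}g)\,\gamma(t,g^{-1}b)\,dg=\gamma(s+t,a^{-1}b). \tag{3}$$
This $\gamma$ is the unique fundamental solution of $L_G-\partial_t$ with pole at the origin that vanishes at infinity (see also §5).

### 1.2 The theorem

For $z=(t,x)$ and $\zeta=(s,y)$ in $\mathbb R^{1+n}$, define
$$k(t,x,y)=\int_{\mathbb R^p}\gamma\big(t,(x,0)^{-1}(y,\eta)\big)\,d\eta,\qquad \Gamma(z;\zeta)=k(s-t,x,y). \tag{4}$$

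**Theorem** (Biagi–Bonfiglioli [BB2, Theorem 1.4]). *The function $\Gamma$ is finite everywhere and is a global fundamental solution of $\mathcal H$. That is, for every $z$ we have $\Gamma(z;\cdot)\in L^1_{\rm loc}$ and*
$$\int\Gamma(z;\zeta)\,\mathcal H^*\varphi(\zeta)\,d\zeta=-\varphi(z)\qquad\text{for all }\varphi\in C_0^\infty(\mathbb R^{1+n}). \tag{5}$$
*It has the following properties.*

* **(i)** $\Gamma\ge0$, and $\Gamma(t,x;s,y)=0$ if and only if $s\le t$.
* **(ii)** $\Gamma$ depends on $t,s$ only through $s-t$, and $\Gamma(t,x;s,y)=\Gamma(-s,x;-t,y)=\Gamma(t,y;s,x)$.
* **(iii)** $\Gamma(\lambda^2t,\delta_\lambda x;\lambda^2s,\delta_\lambda y)=\lambda^{-q}\,\Gamma(t,x;s,y)$ for $\lambda>0$.
* **(iv)** $\Gamma$ is smooth off the diagonal of $\mathbb R^{1+n}\times\mathbb R^{1+n}$.
* **(v)** For every compact $E\subset\mathbb R^{1+n}$, both $\sup_{z\in E}\Gamma(z;\zeta)$ and $\sup_{z\in E}\Gamma(\zeta;z)$ tend to $0$ as $\zeta\to\infty$.
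* **(vi)** $\Gamma$ is locally integrable on $\mathbb R^{1+n}\times\mathbb R^{1+n}$, and $\Gamma(z;\cdot)$ and $\Gamma(\cdot;z)$ are locally integrable for every $z$.
* **(vii)** $\int_{\mathbb R^n}\Gamma(t,x;s,y)\,dy=1$ for $s>t$.
* **(viii)** For $\varphi\in C_0^\infty(\mathbb R^{1+n})$, the function $\Lambda_\varphi(\zeta)=\int\Gamma(z;\zeta)\varphi(z)\,dz$ is smooth, vanishes at infinity, and satisfies $\mathcal H\Lambda_\varphi=-\varphi$.
* **(ix)** For bounded continuous $f$, the function $u(t,x)=\int\Gamma(0,y;t,x)f(y)\,dy$ is the unique bounded classical solution of $\mathcal Hu=0$ in $\Omega=(0,\infty)\times\mathbb R^n$ with $u(0,\cdot)=f$. Here classical means $u\in C^2(\Omega)\cap C(\overline\Omega)$.
* **(x)** $\Gamma(0,y;t+s,x)=\int\Gamma(0,w;t,x)\,\Gamma(0,y;s,w)\,dw$ for $s,t>0$.

*Finally, $\Gamma^*(z;\zeta)=\Gamma(\zeta;z)$ is a global fundamental solution of $\mathcal H^*$ and satisfies the duals of* (i)–(x).

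In [BB2] it is assumed that $p>0$. We also allow $p=0$, giving $\mathbb R^0$ unit mass.

### 1.3 Previous work

The only proof of the full statement that I know is the one in [BB2]. It starts from (A) and (B). It also uses the saturation theorem of [BB1], two-sided Gaussian bounds for $\gamma$, uniqueness for the Cauchy problem on $G$, and Hörmander's theorem on both $\mathbb R^{1+n}$ and $\mathbb R^{2+2n}$.

Biagi and Bramanti [BBr1] built on this theorem to prove Gaussian bounds for $\Gamma$. In [BBr2] they extended lifting and saturation to higher-order operators, including operators of heat type. Galeotti [G] extended saturation to non-nilpotent groups, using the fact that the fibres of the lifting are cosets of a subgroup.

Heat kernels have also been studied through group actions, for instance by Maheux [M] and by Dziubański and Sikora [DS]. In particular, Eldredge and Saloff-Coste [ES, Theorem 8.2] give the images formula (6) below for quotients of unimodular Lie groups. They obtain it within the theory of Dirichlet spaces, as an identity between two heat kernels already known to exist.

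Our scaling estimate is a form of the homogeneity argument in [BB2, Lemma 3.1]. There it serves a separate theorem on derivatives, and the authors remark that it could also handle some of their dominated convergence arguments.

### 1.4 What is new

The contribution is the proof. We verify the images formula directly for the integral (4), by two triangular changes of variable, before knowing that (4) is a heat kernel or even that it is finite. We then deduce the whole theorem from that formula. Beyond (A) and (B), which define the objects in the statement, the proof uses only calculus and the three standard facts about Carnot groups listed above. It needs no Dirichlet form theory, Harnack inequality or volume estimates for control balls.

| Step | In [BB2] | Here |
|---|---|---|
| Convergence of (4) | Gaussian upper bound | scaling |
| Identity (5) | saturation theorem and cut-off estimates | one integration by parts |
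| Symmetry | adjoint kernel, decay, uniqueness of fundamental solutions | the substitution $h\mapsto h^{-1}$ |
| Smoothness | continuity, then Hörmander's theorem in doubled variables | scaling |
| Decay | separate dominated convergence arguments | scaling |
| Reproduction | existence and uniqueness for the Cauchy problem | Tonelli's theorem |
| Cauchy uniqueness | quoted from the group case | a polynomial barrier |
| Positivity | Gaussian lower bound | (2) and (3) |

## 2. Two lemmas

Let $M=\pi^{-1}(0)=\{0\}\times\mathbb R^p$, with Lebesgue measure $dh$.

**Lemma 1.** *For each $b\in G$, the map $h\mapsto hb$ is a bijection from $M$ onto $\{\pi b\}\times\mathbb R^p$. The map $h\mapsto h^{-1}$ is a bijection of $M$. Both preserve $p$-dimensional Lebesgue measure.*

*Proof.* Write $b=\exp Y$. The field $Y$ is a linear combination of the $Z_j$ and their iterated brackets, so by (1) it is $\pi$-related to a smooth field $\overline Y$ on $\mathbb R^n$. For every $h\in M$, the curve $r\mapsto\pi(h\exp rY)$ is the integral curve of $\overline Y$ starting at $0$. It is therefore independent of $h$, which gives $\pi(hb)=\pi b$. Taking $b=h^{-1}$ gives $h^{-1}\in M$. So both maps take values in the stated sets.

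Let $\omega_i$ be the weight of the $i$-th coordinate of $G$. The function $(a,b)\mapsto(ab)_i$ is smooth and homogeneous of degree $\omega_i$, hence a polynomial. Setting $a=0$ or $b=0$ identifies its linear part, so
$$(ab)_i=a_i+b_i+P_i(a,b),$$
where $P_i$ involves only coordinates of weight less than $\omega_i$. Taking $b=a^{-1}$ and using induction on the weight gives $(a^{-1})_i=-a_i+\widetilde P_i(a)$, with $\widetilde P_i$ of the same kind.

Thus, in the coordinates $h=(0,\eta)$, both maps send $\eta_i$ to $\pm\eta_i$ plus a polynomial in coordinates of lower weight. Such a triangular map is a bijection of $\mathbb R^p$ with Jacobian $\pm1$. ∎

Give time the weight $2$. On any space whose coordinates have weights $\omega_i\ge1$, write $|v|=\max_i|v_i|^{1/\omega_i}$. The set $\{|v|\le R\}$ has volume proportional to $R^{\sum\omega_i}$, so $|v|^{-d}$ is integrable at infinity when $d>\sum\omega_i$. In particular, $|h|^{-Q}$ is integrable at infinity on $M$, and $|b|^{-Q-1}$ is integrable at infinity on $G$.

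**Lemma 2.** *Let $F(u,v)$ be smooth and jointly homogeneous of degree $-d$ on a dilation-invariant open set containing $\{(0,v):v\ne0\}$. Then each partial derivative of $F$ of order $r\ge0$ is $O(|v|^{-d-r})$ as $v\to\infty$, uniformly for $u$ in bounded sets.*

*Proof.* For some $\varepsilon>0$, the compact set $\{|u|\le\varepsilon,\ |v|=1\}$ lies in the domain. The derivative is bounded on this set and is homogeneous of degree at most $-d-r$. If $|v|\ge\max(1,|u|/\varepsilon)$, dilation by $1/|v|$ carries $(u,v)$ into this set. ∎

## 3. The images formula

Let $U=\{(t,x,y):t\ne0\text{ or }x\ne y\}$. Note that $k=0$ for $t\le0$, and in particular outside $U$.

**Proposition 3.** *For all $t\in\mathbb R$ and $a,b\in G$,*
$$k(t,\pi a,\pi b)=\int_M\gamma(t,a^{-1}hb)\,dh=\int_{\mathbb R^p}\gamma\big(t,a^{-1}(\pi b,\eta)\big)\,d\eta. \tag{6}$$
*The function $k$ is symmetric in $x$ and $y$. On $U$ it is finite and smooth, and $\partial_tk=L_yk$.*

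*Proof.* Call the first integral $K(t,a,b)\in[0,\infty]$. By Lemma 1 it equals the second, so it depends on $b$ only through $\pi b$. By (2) and the substitution $h\mapsto h^{-1}$,
$$K(t,a,b)=\int_M\gamma(t,b^{-1}h^{-1}a)\,dh=K(t,b,a).$$
So $K$ also depends on $a$ only through $\pi a$. Replacing $a$ by $(\pi a,0)$ proves (6) and the symmetry of $k$.

The integrand $\gamma(t,a^{-1}hb)$ is jointly homogeneous of degree $-Q$ in $(t,a,b,h)$. It is smooth except where $t=0$ and $a=hb$. Since $a=hb$ forces $\pi a=\pi b$, no $h$ is singular when $(t,\pi a,\pi b)\in U$.

Apply Lemma 2 with $u=(t,a,b)$ and $v=h$. The integrand and each of its derivatives are $O(|h|^{-Q})$ at infinity, locally uniformly in $(t,a,b)$. Hence $k$ is finite and smooth on $U$, and we may differentiate under the integral sign.

By left invariance, $\partial_t-L_G$, acting in $(t,b)$, annihilates the integrand. By (1), this gives $\partial_tk=L_yk$. ∎

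Let $f$ be a bounded or nonnegative Borel function on $\mathbb R^n$, and let $t>0$. Integrating (6) against $f$ and then substituting $b=aD_{\sqrt t}\,g$ gives
$$\int_{\mathbb R^n}k(t,\pi a,y)f(y)\,dy=\int_G\gamma(t,a^{-1}b)f(\pi b)\,db=\int_G\gamma(1,g)\,f\big(\pi(aD_{\sqrt t}\,g)\big)\,dg. \tag{7}$$

To differentiate the middle integral, we apply Lemma 2 with $u=(t,a)$ and $v=b$. For every multi-index $\alpha\neq0$,
$$\partial^\alpha_{t,a}\big[\gamma(t,a^{-1}b)\big]=O(|b|^{-Q-1})\qquad(b\to\infty), \tag{8}$$
uniformly for $(t,a)$ in bounded subsets of $\mathbb R\times G$.

## 4. Proof of the theorem

**Properties (ii)–(v).** Finiteness, (ii) and (iv) follow from (4) and Proposition 3. Property (iii) follows from (2) and the substitution $\eta\mapsto\delta^*_\lambda\eta$ in (4), since $Q-q^*=q$. By (iii) and (iv), Lemma 2 applies to both $\Gamma(z;\zeta)$ and $\Gamma(\zeta;z)$, with $u=z$ and $v=\zeta$. So both suprema in (v) are $O(|\zeta|^{-q})$.

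**Properties (vi) and (vii).** Taking $f=1$ in (7) gives (vii). By symmetry, the integral of $\Gamma$ in either space variable is at most $1$. Tonelli's theorem then gives (vi).

**Property (x).** Choose $a,b$ with $\pi a=y$ and $\pi b=x$. By (7), (6), Tonelli's theorem and (3),
$$\begin{aligned}\int k(s,y,w)\,k(t,w,x)\,dw&=\int_G\gamma(s,a^{-1}g)\int_M\gamma(t,g^{-1}hb)\,dh\,dg\\&=\int_M\gamma(s+t,a^{-1}hb)\,dh=k(s+t,y,x).\end{aligned}$$

**Identity (5).** Fix $z=(t,x)$ and put
$$I(\tau)=\int k(\tau,x,y)\,\varphi(t+\tau,y)\,dy\qquad(\tau>0).$$
Since $\partial_\tau k=L_yk$, integration by parts gives
$$I'(\tau)=\int k(\tau,x,y)\,(\mathcal H^*\varphi)(t+\tau,y)\,dy,$$
which is bounded by (vii). We have $I(\tau)=0$ for large $\tau$. The last expression in (7) and dominated convergence give $I(0+)=\varphi(t,x)$. Integrating $I'$ over $(0,\infty)$ proves (5).

**Property (viii).** By symmetry and (7),
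$$\Lambda_\varphi(s,\pi a)=\int_{\mathbb R}\int_G\gamma(s-t,a^{-1}b)\,\varphi(t,\pi b)\,db\,dt.$$
Let $a$ range over a bounded open set $B$, and choose $\chi\in C_0^\infty(G)$ equal to $1$ on $B$. Split the integral using $1=\chi(b)+(1-\chi(b))$.

The first part equals $\iint\gamma(\tau,g)\,\psi(s-\tau,ag)\,dg\,d\tau$, where $\psi(t,b)=\chi(b)\varphi(t,\pi b)$ is a test function. It is smooth because $\gamma$ is locally integrable. In the second part the integrand has no singularity and $t$ stays in a bounded interval, so this part is smooth by (8). Hence $\Lambda_\varphi$ is smooth.

For every test function $\theta$, Fubini's theorem, (vi) and (5) give $\int\Lambda_\varphi\,\mathcal H^*\theta=-\int\varphi\,\theta$. Thus $\mathcal H\Lambda_\varphi=-\varphi$. Finally, $\Lambda_\varphi$ vanishes at infinity by (v) with $E=\operatorname{supp}\varphi$.

**Property (ix), existence.** By symmetry, $u(t,\pi a)$ is the quantity in (7). The last expression there, with $a=(x,0)$, shows that $|u|\le\sup|f|$. By dominated convergence, it also shows that $u$ extends continuously to $\overline\Omega$ with $u(0,\cdot)=f$.

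By (8), the middle expression in (7) can be differentiated under the integral sign to any order for $t>0$. Its kernel equals $\gamma(t,b^{-1}a)$, which is annihilated by $\partial_t-L_G$ acting in $(t,a)$. So $u$ is smooth in $\Omega$, and $\mathcal Hu=0$ by (1).

**Property (ix), uniqueness.** We use the classical barrier argument. Let $u$ be a bounded classical solution with $u(0,\cdot)=0$. Let $\ell$ be a common multiple of the integers $\sigma_i$, and put
$$W(x)=1+\sum_i x_i^{2\ell/\sigma_i}\ \ge\ 1+|x|^{2\ell}.$$
The function $LW$ is continuous and homogeneous of degree $2\ell-2$, so $LW<cW$ for some $c>0$. For $\varepsilon>0$, the function $v=u-\varepsilon e^{ct}W$ therefore satisfies $\mathcal Hv>0$ in $\Omega$.

On a strip $[0,T]\times\mathbb R^n$, the function $v$ is negative for $t=0$ and for large $|x|$. If it were positive somewhere in the strip, it would attain its maximum at a point with $0<t\le T$. At that point $\partial_tv\ge0$. Also $X_j^2v\le0$ there, since $X_j^2v$ is the second derivative of $v$ along an integral curve of $X_j$. This contradicts $\mathcal Hv>0$.

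So $v\le0$, and letting $\varepsilon\to0$ gives $u\le0$. The same argument applies to $-u$, so $u=0$.

**Property (i).** By (4), it suffices to show that $\gamma>0$ for $t>0$. This is well known; here is a direct proof by chaining.

By (2) and (3), $\gamma(t,0)=\int\gamma(t/2,g)^2\,dg>0$. By (3) and continuity,
$$\gamma(s,a)>0\ \text{ and }\ \gamma(t,b)>0\quad\Longrightarrow\quad\gamma(s+t,ab)>0. \tag{9}$$
If $Y$ is in the first layer and $t>0$, then for all large integers $\ell$,
$$\gamma\big(t/\ell,\exp(Y/\ell)\big)=\ell^{Q/2}\,\gamma\big(t,\exp(Y/\sqrt\ell)\big)>0,$$
because $\exp(Y/\sqrt\ell)\to0$. By (9), $\gamma(t,\exp Y)>0$ for every $t>0$. Every $g\in G$ is a finite product of such exponentials, so (9) gives $\gamma(t,g)>0$.

**The adjoint.** By (ii), $\Gamma^*(t,x;s,y)=\Gamma(-t,x;-s,y)$. Time reflection interchanges $\mathcal H$ and $\mathcal H^*$, so it carries (5) and (i)–(x) to the dual statements for $\Gamma^*$. This completes the proof. ∎

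## 5. Two complements

Neither of these is used above.

**Uniqueness of the kernel.** Suppose that two fundamental solutions of $\mathcal H$ have the same pole and vanish at infinity. The rank condition holds at every point by (1), since $\pi$ is a submersion. By Hörmander's hypoellipticity theorem [H], their difference agrees almost everywhere with a smooth solution $w$ of $\mathcal Hw=0$. This $w$ vanishes at infinity, so it is bounded. By (ix) and (vii),
$$\sup|w(t,\cdot)|\le\sup|w(t_0,\cdot)|\qquad(t>t_0).$$
Letting $t_0\to-\infty$ gives $w=0$. The case $X_j=Z_j$, $p=0$ recovers the characterization of $\gamma$ stated in (B).

**Derivatives.** The method also gives the representation formulas of [BB2, Theorem 1.6]. Let $\rho$ be smooth on $(\mathbb R\times G)\setminus\{0\}$ and homogeneous of degree at most $-Q$. Write $\rho^\vee(t,g)=\rho(t,g^{-1})$, and define $k_\rho$ on $U$ by (4) with $\rho$ in place of $\gamma$. The integrals converge absolutely by Lemma 2. The proof of Proposition 3, applied to $\rho$ and $\rho^\vee$ together, gives
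$$k_\rho(t,x,y)=k_{\rho^\vee}(t,y,x),\qquad \partial_tk_\rho=k_{\partial_t\rho},\qquad X_j^yk_\rho=k_{Z_j\rho}.$$
Iterating, for any words $I,J$ in $\{1,\dots,m\}$ and any $r\ge0$,
$$\partial_t^rX_I^yk=k_{\partial_t^rZ_I\gamma},\qquad \partial_t^rX_J^xX_I^yk(t,x,y)=k_{\partial_t^rZ_J((Z_I\gamma)^\vee)}(t,y,x).$$

## Appendix. The lifted group

For completeness we recall why (A) holds. The construction is due to Folland [F2], and the coordinates to Biagi and Bonfiglioli [BB1]. We phrase it through a group action, as in [G].

Let $V_r$ be the span of the brackets of length $r$ of the $X_j$. The $i$-th coefficient of a field in $V_r$ is smooth and homogeneous of degree $\sigma_i-r$. It is therefore a polynomial in the coordinates of weight less than $\sigma_i$. It vanishes identically if $r>\sigma_i$, and it vanishes at $0$ unless $r=\sigma_i$. Consequently:

* $\mathfrak g=\bigoplus_r V_r$ is a finite-dimensional stratified Lie algebra;
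* the $\sigma_i$ are integers, by (H2);
* every field in $\mathfrak g$ is complete, since its flow can be computed one coordinate at a time.

Let $G$ be the simply connected group with Lie algebra $\mathfrak g$, and let $D_\lambda$ be its dilations. A finite-dimensional Lie algebra of complete vector fields integrates to a smooth right action of its simply connected group [L, Theorem 20.16]. So $G$ acts on $\mathbb R^n$, and $x\cdot\exp Y$ is the time-one flow of $Y$ from $x$.

Put $\pi(g)=0\cdot g$, and let $Z_j$ be the left-invariant field corresponding to $X_j$. Differentiating $\pi(g\exp rX_j)=\pi(g)\cdot\exp rX_j$ at $r=0$ gives (1). Since $\delta_\lambda$ pushes $Y\in V_r$ forward to $\lambda^rY$, we also have $\pi\circ D_\lambda=\delta_\lambda\circ\pi$.

The differential of $\pi$ at the identity is $Y\mapsto Y(0)$, which is onto by (H2). Complete its $n$ components to a basis of $\mathfrak g^*$ by homogeneous linear forms $\xi_1,\dots,\xi_p$. The map
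$$\Phi=(\pi,\ \xi\circ\log):G\to\mathbb R^{n+p}$$
is a diffeomorphism from a neighbourhood of the identity onto a neighbourhood of $0$, and it intertwines $D_\lambda$ with diagonal dilations $(\delta_\lambda,\delta_\lambda^*)$. Dilating these neighbourhoods shows that $\Phi$ is a global diffeomorphism. Using $\Phi$ as coordinates on $G$ gives (A).
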